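\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Bes}{\dot B^{-1}_{\infty,\infty}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Localized Beltrami fields and vortex reconnection]{Localized Beltrami fields and vortex reconnection for the Navier-Stokes equations: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciampa and Luc\`a showed that localized Beltrami fields, although large in every critical space, generate global smooth solutions of the Navier-Stokes equations on $\R^3$. They also constructed finite energy solutions whose vortex lines reconnect. We give short proofs of both theorems. For the first, we compare the solution with the exact, unlocalized Beltrami flow, which reduces the problem to dominated convergence and one scalar integral inequality. For the second, we write down a Gaussian solution of the heat equation whose curl has no zeros at time $0$ and two hyperbolic zeros at time $1$.
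\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the incompressible Navier-Stokes equations on $\R^3$,
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
\partial_t u+(u\cdot\nabla)u+\nabla p=\nu\Delta u,\\
\dive u=0,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
with velocity $u$, pressure $p$ and viscosity $\nu>0$. The vorticity is $\omega:=\curl u$. The paper \cite{CL} of Ciampa and Luc\`a has two main theorems, one on global solutions with large data and one on the topology of the integral lines of $\omega$. We reprove both in full, and discuss them in turn.

\subsection{Global smooth solutions}
Let $\nu=1$. Regular data give strong solutions for a short time \cite{Leray}. These are global if $u_0$ is small in a suitable critical space, that is, one whose norm is invariant under $u_0\mapsto\sigma u_0(\sigma\,\cdot)$; see \cite{FK,Kato,KT}. All translation invariant critical spaces embed in $\Bes$, so data that are large in $\Bes$ escape these results. Chemin and Gallagher \cite{CG} reached some such data by imposing smallness on $\PP(e^{t\Delta}u_0\cdot\nabla e^{t\Delta}u_0)$ instead, where $\PP$ is the Leray projector.

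Another source of large solutions is given by Beltrami fields, the solutions of $\curl B=\lambda B$ with $\lambda\neq0$. Every multiple of $e^{-\lambda^2t}B$ solves \eqref{NS}. A nonzero Beltrami field never has finite energy \cite{Nad}, but there are many that decay like $1/|x|$, and so lie in $L^q$ for all $q>3$; see \cite{EP}. Lei, Lin and Zhou \cite{LLZ} obtained global finite energy solutions by cutting off a class of fields with this decay. The first theorem of \cite{CL} covers all bounded Beltrami fields in $L^q$.

\begin{thmone}
Let $\nu=1$, $M>0$, $q\in(3,\infty)$ and $s\geq3$. Let $B\in L^q\cap L^\infty(\R^3)$ satisfy $\curl B=\lambda B$ with $\lambda\neq0$ and $\|B\|_{L^\infty}=1$, and let $\phi\in W^{s,1}\cap W^{s,\infty}(\R^3)$ be positive. Set
\begin{equation}\label{datum}
u_0:=M\curl(\phi_LB),\qquad \phi_L(x):=\phi(x/L).
\end{equation}
Then, for all sufficiently large $L$:
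\begin{itemize}
\item $\frac13\phi(0)M\leq\|u_0\|_{\Bes}\leq C\|\phi\|_{L^\infty}M$ with $C$ absolute, so every critical norm of $u_0$ is large when $M$ is;
\item \eqref{NS} has a unique global strong solution $u$ with datum $u_0$.
\end{itemize}
This solution is smooth for $t>0$, has finite energy, and satisfies\footnote{The factor $2$ is missing from the corresponding display in \cite{CL}.}
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u(t')\|_{L^2}^2\,\de t'=\|u_0\|_{L^2}^2 .
\end{equation}
\end{thmone}

The proofs in \cite{CL} and \cite{LLZ} both work with a \emph{localized} approximate solution, and most of their effort goes into the errors that the cut-off produces in the equation. In \cite{CL} these errors are handled by commutator estimates and a Littlewood-Paley decomposition, after which the theorem of \cite{CG} is applied. In \cite{LLZ} they enter an $H^1$ energy estimate.

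We compare $u$ instead with the \emph{exact} solution
\begin{equation}\label{v}
v(t):=M\lambda\phi(0)\,e^{-\lambda^2t}B .
\end{equation}
Its infinite energy does no harm, because the comparison takes place in $L^q$. There are now no errors in the equation, and the cut-off appears only in the initial difference
\begin{equation}\label{key}
u_0-v(0)=\curl g_L,\qquad g_L:=M\big(\phi_L-\phi(0)\big)B .
\end{equation}
By dominated convergence $g_L\to0$ in $L^q$, and the curl in front of $g_L$ makes the heat flow of this difference decay like $t^{-1/2}$. A barrier argument then keeps $u$ close to $v$ for all time.

\begin{rem}
Stability of decaying solutions is a well-known principle: see \cite{PRST,GIP,ADT}, and \cite{ELP,DZ} for periodic Beltrami flows. What we add is the observation that, by \eqref{key}, Theorem~1 is an instance of it. Once this is seen, one could also appeal to the stability theorem of \cite{GIP} in critical Besov spaces. We use none of these results, since the case we need has a direct proof (Proposition~\ref{stab}). That proof combines time-weighted $L^q$ norms, as in \cite{Kato}, with the exponential weight familiar from Gronwall's lemma.
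\end{rem}

\subsection{Vortex reconnection}
The vortex lines at time $t$ are the integral lines of $\omega(t,\cdot)$. For smooth solutions of the Euler equations they are carried by the flow, so their topology cannot change. Enciso, Luc\`a and Peralta-Salas \cite{ELP} proved that it can change for \eqref{NS} on the torus, using the distinction between contractible and non-contractible lines. On $\R^3$, the second theorem of \cite{CL} detects the change by counting hyperbolic zeros, an idea also used for magnetic lines in \cite{CCL,LP}. We state that theorem together with the information on zeros.

\begin{thmtwo}
For all $\nu,T>0$ there is a divergence-free field $U\in\bigcap_mH^m(\R^3)$ with the following property. For every sufficiently small $\rho>0$, \eqref{NS} has a unique global smooth solution with datum $\rho U$, whose vorticity has no zeros at $t=0$ and at least two hyperbolic zeros at $t=T$. In particular, no homeomorphism of $\R^3$ maps the vortex lines at time $0$ into those at time $T$.
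\end{thmtwo}

From \cite{CL} we keep the counting of zeros and the use of a small amplitude to reduce to the heat equation. The datum there is the sum of a localized Beltrami field of high frequency and a field evolved backwards in time, and each needs its own estimates. We replace it with an explicit axisymmetric field, written in the classical toroidal-poloidal form. The azimuthal component of its vorticity is positive off the axis, so all the zeros lie on the axis, where they are the roots of a quadratic polynomial. The birth of a pair of zeros through a sign change on a symmetry axis has been observed numerically, for another configuration, in \cite{MP}.

\begin{rem}
Section 5 of \cite{CL} gives supplementary information on the time at which the particular solution built there acquires zeros. This is not part of either theorem, and we do not address it.
\end{rem}

\subsection*{Organization of the paper}
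Section 2 lists the textbook facts that we use. Theorem~1 is proved in Section 3 and Theorem~2 in Section 4.

\section{Notations and preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $C$ for constants that may vary from line to line. Unless stated otherwise, $\nu=1$.

\subsection{Functional spaces and the heat kernel}
As in \cite{CL}, we use the caloric norm
\[
\|f\|_{\Bes}:=\sup_{t>0}\sqrt t\,\|e^{t\Delta}f\|_\infty .
\]
If a Banach space $X$ embeds continuously in $\mathcal S'$, then $|e^{\Delta}f(0)|\leq C\|f\|_X$. If $X$ is also translation invariant and critical, translating and rescaling this bound gives $\|f\|_{\Bes}\leq C\|f\|_X$.

By Young's inequality and Plancherel's theorem, for $1\leq r\leq q\leq\infty$ and $m\geq0$,
\begin{equation}\label{heat}
\|\nabla e^{t\Delta}f\|_q\leq Ct^{-\frac12-\frac32(\frac1r-\frac1q)}\|f\|_r,
\qquad
\|\nabla e^{t\Delta}f\|_{H^m}\leq Ct^{-\frac12}\|f\|_{H^m}.
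\end{equation}
The projector $\PP$ is bounded on $H^m$ and on $L^q$ for $1<q<\infty$. It annihilates gradients, and $\curl\PP=\curl$. Hence, for $3<q<\infty$,
\begin{equation}\label{oseen}
\|\PP e^{t\Delta}\dive F\|_q\leq C_q\,t^{-a}\|F\|_{q/2},
\qquad a:=\frac12+\frac3{2q}\in\Big(\frac12,1\Big).
\end{equation}
A \emph{mild solution} in $L^q$ is a continuous $L^q$-valued function of time such that
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u(0)-\int_0^t\PP e^{(t-s)\Delta}\dive(u\otimes u)(s)\,\de s .
\end{equation}

\subsection{Zeros of a vector field}
A zero of a $C^1$ vector field is \emph{hyperbolic} if no eigenvalue of the Jacobian matrix there is purely imaginary or zero. By the implicit function theorem and the continuity of eigenvalues, every sufficiently $C^1$-close field has a hyperbolic zero nearby.

\subsection{Beltrami fields}\label{beltrami}
Let $B$ be as in Theorem~1. Then $\dive B=0$ and $\Delta B=-\curl\curl B=-\lambda^2B$, so
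\[
e^{t\Delta}B=e^{-\lambda^2t}B .
\]
In particular $B$ is smooth and all its derivatives are bounded. Since $B\wedge\curl B=0$, we have $\dive(B\otimes B)=\frac12\nabla|B|^2$, and therefore $\PP e^{t\Delta}\dive(B\otimes B)=0$. Thus the field $v$ in \eqref{v} is a global mild solution in $L^q$.

\subsection{Local theory for the Navier-Stokes equations}
The following classical statement, which goes back to \cite{Leray} (see also \cite{RRS}), is the only result on \eqref{NS} that we quote.

\begin{thm}\label{local}
Let $m\geq2$ be an integer and let $u_0\in H^m(\R^3)$ be divergence-free. Then \eqref{NS} has a unique maximal strong solution
\[
u\in C([0,T^*);H^m)\cap L^2_{\rm loc}([0,T^*);H^{m+1}),\qquad 0<T^*\leq\infty .
\]
It is smooth for $0<t<T^*$ and satisfies \eqref{energy} and \eqref{mild}. If $T^*<\infty$, then $\|u(t)\|_q$ is unbounded on $[0,T^*)$ for each $q\in(3,\infty)$.
\end{thm}

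The last assertion is the simplest case of the Prodi-Serrin criterion. It shows that $T^*$ does not depend on $m$. Since $H^2\hookrightarrow L^q$, the solution $u$ is also a mild solution in $L^q$.

\section{Solutions with large data}

\subsection{Properties of the initial data}
We assume the hypotheses of Theorem~1, and take $u_0$, $v$, $g_L$ as in \eqref{datum}, \eqref{v}, \eqref{key}. We have $\phi\in H^3$, and $B$ has bounded derivatives, so $u_0$ is a divergence-free field in $H^2$.

\begin{lem}\label{conv}
As $L\to\infty$, we have $\|g_L\|_q\to0$ and
\[
\sup_{t\geq0}\,(1+t)^{1/2}\,\|e^{t\Delta}(u_0-v(0))\|_q\to0 .
\]
\end{lem}

\begin{proof}
The field $g_L$ tends to zero pointwise and $|g_L|\leq2M\|\phi\|_\infty|B|$, so $\|g_L\|_q\to0$ by dominated convergence. From $\curl g_L=\lambda g_L+M\nabla\phi_L\wedge B$ we get
\[
\|\curl g_L\|_q\leq|\lambda|\,\|g_L\|_q+ML^{-1}\|\nabla\phi\|_\infty\|B\|_q\to0 .
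\]
Now $u_0-v(0)=\curl g_L$. It suffices to bound $\|e^{t\Delta}\curl g_L\|_q$ by $\|\curl g_L\|_q$ when $t\leq1$, and by $Ct^{-1/2}\|g_L\|_q$ when $t\geq1$.
\end{proof}

\begin{lem}\label{size}
For large $L$, we have $\frac13\phi(0)M\leq\|u_0\|_{\Bes}\leq C\|\phi\|_\infty M$.
\end{lem}

\begin{proof}
The upper bound is \eqref{heat} with both exponents equal to $\infty$, applied to $M\phi_LB$. For the lower bound take $t=\lambda^{-2}$. Then $\sqrt t\,\|v(t)\|_\infty=\phi(0)M/e$, while \eqref{heat} and Lemma~\ref{conv} give
\[
\|e^{t\Delta}u_0-v(t)\|_\infty=\|e^{t\Delta}\curl g_L\|_\infty\leq Ct^{-a}\|g_L\|_q\to0 .
\]
Since $e<3$, the bound follows.
\end{proof}

\subsection{A stability estimate}

\begin{prop}\label{stab}
For $q\in(3,\infty)$ and $A\geq0$ there is $\e=\e(q,A)>0$ with the following property. Let $v$ be a global mild solution in $L^q$, let $u_0\in H^2$ be divergence-free, and suppose that for all $t\geq0$
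\[
\|v(t)\|_q\leq\frac{A}{\sqrt{1+t}},\qquad
\|e^{t\Delta}(u_0-v(0))\|_q\leq\frac{\e}{\sqrt{1+t}} .
\]
Then the strong solution $u$ with datum $u_0$ is global.
\end{prop}

\begin{proof}
On $[0,T^*)$ set $w:=u-v$ and $y(t):=(1+t)^{1/2}\|w(t)\|_q$, a continuous function. Subtract the equations \eqref{mild} for $u$ and $v$, and write
\[
u\otimes u-v\otimes v=v\otimes w+w\otimes v+w\otimes w .
\]
By H\"older's inequality, the $L^{q/2}$ norm of this tensor at time $s$ is at most $(2A+y(s))\,y(s)/(1+s)$. So, as long as $y\leq1$ on $[0,t]$, \eqref{oseen} gives
\begin{equation}\label{scalar}
y(t)\leq\e+\int_0^tk(t,s)\,y(s)\,\de s,\qquad
k(t,s):=\frac{K\,(1+t)^{1/2}}{(t-s)^{a}\,(1+s)},
\end{equation}
where $K:=C_q(2A+1)$.

We construct a bounded barrier for \eqref{scalar}. Splitting the integral at $t/2$, we find
\[
\int_0^tk(t,s)\,\de s\leq K(1+t)^{1/2}\Big(\frac t2\Big)^{-a}\Big(\log(1+t)+\frac1{1-a}\Big).
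\]
Because $a>\frac12$, there is $t_0>0$ such that this is at most $\frac12$ for all $t\geq t_0$. Because $a<1$, there is $\mu>0$ such that
\[
K(1+t_0)^{1/2}\int_0^\infty\sigma^{-a}e^{-\mu\sigma}\,\de\sigma\leq\frac12 .
\]
The function $h(t):=e^{\mu\min(t,t_0)}$ then satisfies
\begin{equation}\label{barrier}
\int_0^tk(t,s)\,h(s)\,\de s\leq\frac12\,h(t)\qquad\text{for all }t\geq0 .
\end{equation}
Indeed, for $t\geq t_0$ this follows from $h(s)\leq h(t)$ and the choice of $t_0$. For $t\leq t_0$ it follows from $h(s)=h(t)e^{-\mu(t-s)}$ and the choice of $\mu$.

Take $\e:=\frac13e^{-\mu t_0}$, so that $3\e h\leq1$. We have $y(0)\leq\e<3\e h(0)$. If there were a first time $t<T^*$ with $y(t)=3\e h(t)$, then \eqref{scalar} and \eqref{barrier} would give
\[
3\e h(t)\leq\e+\tfrac32\e h(t),
\]
which is impossible since $h\geq1$. Hence $y<1$ on $[0,T^*)$. Thus $\|u(t)\|_q\leq A+1$ there, and $T^*=\infty$ by Theorem~\ref{local}.
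\end{proof}

\subsection{Proof of Theorem 1}
The size of $u_0$ is given by Lemma~\ref{size}. By Section~\ref{beltrami}, the field $v$ in \eqref{v} is a global mild solution in $L^q$. It decays exponentially and does not depend on $L$, so
\[
A:=\sup_{t\geq0}\,(1+t)^{1/2}\|v(t)\|_q
\]
is finite and independent of $L$. By Lemma~\ref{conv}, the hypotheses of Proposition~\ref{stab} hold for all large $L$, and so the solution is global. Uniqueness, smoothness and \eqref{energy} are part of Theorem~\ref{local}. \qed

\section{Vortex reconnection}

\subsection{Construction of the initial datum}
Write $x=(x',z)$ with $x'=(x_1,x_2)$, and set $\Delta':=\partial_1^2+\partial_2^2$ and $\tau:=1+t$. Define
\[
G:=\tau^{-3/2}e^{-|x|^2/(4\tau)},\qquad
f:=(\partial_z^2-\Delta'-1)\,G,\qquad
V:=\curl(fe_3)+\PP(Ge_3).
\]
The functions $G$ and $f$ solve the heat equation and are of Schwartz class in $x$. Hence $U:=V(0)$ is divergence-free, lies in every $H^m$, and $V(t)=e^{t\Delta}U$. The curl of $V$ is
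\begin{equation}\label{Omega}
\Omega:=\curl V=\big(\partial_1\partial_zf,\ \partial_2\partial_zf,\ -\Delta'f\big)+\frac{G}{2\tau}\,(-x_2,x_1,0).
\end{equation}

\begin{lem}\label{zeros}
The field $\Omega(0,\cdot)$ has no zeros, and $\Omega(1,\cdot)$ has hyperbolic zeros at $(0,0,\pm2)$.
\end{lem}

\begin{proof}
Since $f$ is radial in $x'$, the horizontal part of the first term in \eqref{Omega} is parallel to $x'$. Therefore
\[
\Omega\cdot(-x_2,x_1,0)=\frac{G}{2\tau}\,|x'|^2,
\]
and there are no zeros off the axis $x'=0$. On the axis, $\Omega=\zeta e_3$ with $\zeta(t,z):=-\Delta'f(t,0,0,z)$. There we have
\[
\Delta'G=-\frac G\tau,\qquad(\Delta')^2G=\frac{2G}{\tau^2},\qquad
\partial_z^2G=\Big(\frac{z^2}{4\tau^2}-\frac1{2\tau}\Big)G,
\]
which gives
\[
\zeta=\frac{G}{4\tau^3}\,\big(z^2+6\tau-4\tau^2\big).
\]
The polynomial is $z^2+2$ at $t=0$ and $z^2-4$ at $t=1$. So $\Omega(0,\cdot)$ never vanishes, while $\Omega(1,\cdot)$ vanishes at $(0,0,\pm2)$, and $\kappa:=\partial_z\zeta(1,\pm2)\neq0$.

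Inserting the expansion $f=f|_{x'=0}-\frac14\zeta|x'|^2+O(|x'|^4)$ in \eqref{Omega}, we find that the Jacobian matrix at these zeros is
\[
\begin{pmatrix}-\kappa/2&-b&0\\ b&-\kappa/2&0\\0&0&\kappa\end{pmatrix},
\qquad b:=\tfrac14G(1,0,0,\pm2).
\]
Its eigenvalues $\kappa$ and $-\kappa/2\pm ib$ all have nonzero real part.
\end{proof}

\subsection{Proof of Theorem 2}
If $u$ solves \eqref{NS} with viscosity $1$, then $\sqrt{\nu/T}\,u\big(t/T,x/\sqrt{\nu T}\big)$ solves it with viscosity $\nu$. We may therefore assume $\nu=T=1$. Let $u$ be the strong solution with datum $\rho U$.

\medskip
\noindent\underline{\em Step 1}\quad Global existence.

\smallskip
By Sobolev's inequality and \eqref{heat},
\[
\|e^{t\Delta}U\|_6\leq C\|\nabla e^{t\Delta}U\|_2\leq C(1+t)^{-1/2}\|U\|_{H^1}.
\]
For small $\rho$, Proposition~\ref{stab} with $q=6$ and $v=0$ shows that $u$ is global. By Theorem~\ref{local} it is continuous in time with values in every $H^m$, and hence smooth up to $t=0$.

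\medskip
\noindent\underline{\em Step 2}\quad Comparison with the heat flow.

\smallskip
Let $R:=\|U\|_{H^4}$, so that $\|V(t)\|_{H^4}\leq R$. Suppose that $t\leq1$ and $\|u\|_{H^4}\leq2\rho R$ on $[0,t]$. Since $H^4$ is an algebra, \eqref{mild} and \eqref{heat} give
\[
\|u(t)-\rho V(t)\|_{H^4}\leq C\int_0^t(t-s)^{-1/2}\|u(s)\|_{H^4}^2\,\de s\leq C\rho^2R^2 .
\]
For small $\rho$ the right-hand side is less than $\rho R$, so by continuity the estimate holds on all of $[0,1]$. As $H^3\hookrightarrow C^1$, we obtain
\[
\|\rho^{-1}\omega(1)-\Omega(1)\|_{C^1}\leq C\rho R^2 .
\]

\medskip
\noindent\underline{\em Step 3}\quad Change of topology.

\smallskip
By Lemma~\ref{zeros}, the field $\omega(0)=\rho\,\Omega(0)$ has no zeros. By the same lemma and Step 2, for small $\rho$ the field $\omega(1)$ has a hyperbolic zero near each of the points $(0,0,\pm2)$.

Let $P$ be one of these zeros, so that the vortex line through $P$ at time $1$ is $\{P\}$. Suppose that a homeomorphism $\Phi$ of $\R^3$ mapped the vortex lines at time $0$ into those at time $1$. It would send the whole line through $\Phi^{-1}(P)$ to $P$. That line is not a single point, because $\omega(0)$ has no zeros, and this contradicts the injectivity of $\Phi$. \qed

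\begin{rem}
The example is robust and the symmetry of $U$ is only a convenience. Steps 1--3 apply to any smooth divergence-free $\tilde U$ that is sufficiently close to $U$ in $H^4$ and satisfies $|\curl(\tilde U-U)|<|\curl U|$ pointwise. The hyperbolic zeros also persist for all times near $T$.
\end{rem}

\end{document}
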